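\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\spn}[1]{\langle #1\rangle}
\begin{document}

\title{The transition polymatroid of an Eulerian graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traldi defined a binary matroid on the transitions of a 4-regular graph, and
showed that it determines the graph up to connected sums, separations and
balanced mutations. We extend both results to all Eulerian graphs, with a
polymatroid in place of the matroid. No new operation is needed. The same three
operations describe exactly when two Eulerian graphs have the same generic
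transition polynomial, and when they have the same Euler systems.

\bigskip
Mathematics Subject Classification. 05B35, 05C31, 05C45
\end{abstract}

\section{Introduction}

Graphs in this paper are finite, and may have loops and parallel edges. Each
edge is a set of two half-edges, and $H_v$ denotes the set of half-edges at the
vertex $v$. We call a graph $F$ \emph{Eulerian} if every vertex has positive
even degree $|H_v|=2d_v$; it need not be connected. We write $n$, $m$ and $c(F)$
for the numbers of vertices, edges and connected components, and $\delta(X)$ for
the set of edges with exactly one end in $X\subseteq V(F)$.

A \emph{single transition}, or simply a \emph{pair}, is a two-element subset of
some $H_v$. A \emph{transition} at $v$ is a partition of $H_v$ into pairs. Let
$\T_v$ be the set of transitions at $v$, and let $\T(F)=\bigcup_v\T_v$. A
\emph{transversal} is a choice of one transition at each vertex. Following the
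chosen pairs divides the edges into closed trails, or \emph{circuits}, so
transversals correspond to \emph{circuit partitions} $P$. The transversal of $P$
is denoted $\tau(P)$. If $|P|=c(F)$ then $P$ (or $\tau(P)$) is an \emph{Euler
system}.

Circuit partitions have long been studied in graphs of arbitrary even degrees.
Las Vergnas \cite{L} defined the Martin polynomial in this generality; see
\cite{PY} for recent applications. Ellis-Monaghan and Sarmiento \cite{ES} did
the same for Jaeger's transition polynomial \cite{J}. We use the generic form
\[
q(F)=\sum_P\zeta^{|P|-c(F)}\prod_{t\in\tau(P)}\xi_t ,
\]
which has an indeterminate $\xi_t$ for each transition.

The corresponding matroid theory has been developed for 4-regular graphs.
Building on Bouchet's isotropic systems and multimatroids \cite{Bi,Bm}, Traldi
\cite[Theorem 1]{T} gave each 4-regular graph $F$ a binary matroid $M_\tau(F)$
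on $\T(F)$ in which $\tau(P)$ has rank $n+c(F)-|P|$. Brijder and Traldi later
realized this \emph{circuit-nullity formula} over every field \cite{BT1}, and
then by matrices with a total unimodularity property \cite{BT2}.

No matroid on $\T(F)$ can behave this way if some vertex has degree six or more,
because changing one transition can then change $|P|$ by two. The appropriate
object is a \emph{binary polymatroid}: each element is represented by a subspace
of a $GF(2)$-space, and the rank $r(A)$ of a set of elements is the dimension of
the sum of their subspaces. An isomorphism of polymatroids is any bijection that
preserves the ranks of all sets.

\begin{theorem}
\label{poly}Every Eulerian graph $F$ has a binary polymatroid $M_\tau(F)$ of
rank $m-n$ on $\T(F)$ such that for each circuit partition $P$,
\[
r(\tau(P))=m-n+c(F)-|P|.
\]
If $F$ is 4-regular then $M_\tau(F)$ is the transition matroid. Moreover there
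is an integer matrix with $m-n$ rows and a column for each pair, such that
modulo 2 the columns of each transition span its representing subspace, and the
columns used by any one circuit partition form a totally unimodular matrix. The
rank of those columns is therefore given by the displayed formula over every
field.
\end{theorem}

We call $M_\tau(F)$ the \emph{transition polymatroid}. It is easy to construct,
and most of the paper is devoted to determining how much it knows about $F$. The
answer involves the following operations from \cite{T}. They change only the way
half-edges are matched into edges.

\begin{definition}
\label{moves}Suppose $\delta(X)$ consists of the edges $\{a_i,b_i\}$,
$1\leq i\leq k$, where each $a_i$ is incident on a vertex of $X$. If $k=2$, a
\emph{separation} replaces these edges with $\{a_1,a_2\}$ and $\{b_1,b_2\}$. The
inverse of a separation is a \emph{connected sum}. If $k=4$, a \emph{balanced
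mutation at} $X$ replaces them with $\{a_1,b_2\}$, $\{a_2,b_1\}$, $\{a_3,b_4\}$
and $\{a_4,b_3\}$; the four edges may be numbered in any order.
\end{definition}

A \emph{half-edge correspondence} between $F$ and $F'$ is a bijection of their
half-edges that maps each $H_v$ onto some $H_{v'}$. It need not respect edges.
Here is our main result.

\begin{theorem}
\label{main}For Eulerian graphs $F$ and $F'$, the following are equivalent.
\begin{enumerate}
\item Up to isomorphism, $F'$ is obtained from $F$ by connected sums,
separations and balanced mutations.
\item $M_\tau(F)\cong M_\tau(F')$.
\item Some renaming of the indeterminates $\xi_t$ turns $q(F)$ into $q(F')$.
\item Some half-edge correspondence maps the Euler systems of $F$ onto the Euler
systems of $F'$.
\item For some half-edge correspondence and some balanced orientation of $F$, a
transversal consistent with the orientation is an Euler system of $F$ if and
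only if its image is an Euler system of $F'$.
\end{enumerate}
\end{theorem}

An orientation is balanced if each vertex has equal indegree and outdegree.
Notice that the bijections of transitions in statements 2 and 3 are not assumed
to come from half-edge correspondences. The isomorphism in statement 2 is not
assumed to be linear, or to respect vertices. A balanced mutation at a single
vertex yields an isomorphic graph, so we have the following.

\begin{corollary}
Let $F$ be a 4-edge-connected Eulerian graph in which every four-edge cut has a
single vertex on one side. Then each of $M_\tau(F)$, $q(F)$ and the set of Euler
systems determines $F$ up to isomorphism among Eulerian graphs.
\end{corollary}

For 4-regular graphs, the equivalence of statements 1 and 2 is Traldi's analogue
of Whitney's 2-isomorphism theorem \cite[Theorem 6]{T}. Moffatt and Oh \cite{MO}
proved a counterpart for delta-matroids of ribbon graphs. Both rest on the
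theorem of Ghier \cite{G} and Chmutov and Lando \cite{CL} that chord diagrams
with the same intersection graph differ by mutations. That theorem relies in
turn on Bouchet's uniqueness theorem for prime circle graphs \cite{Bp}. We use
none of these results, so we also obtain a new proof of the 4-regular case.
Allowing all even degrees helps, because it permits induction by contracting an
edge.

Theorem \ref{poly} is proven in Section 2, using a Lagrangian subspace $L(F)$.
In Section 3 we show that $L(F)$ determines $F$ up to the operations of
Definition \ref{moves}. In Sections 4 and 5 we recover $L(F)$ from the Euler
systems and from $q(F)$. Section 6 deals with arbitrary polymatroid isomorphisms
and completes the proof of Theorem \ref{main}.

\section{Defining the transition polymatroid}

We regard sets as vectors over $GF(2)$. If $B$ is a nonempty set of even size,
let $Q(B)$ be the space of even subsets of $B$ modulo $B$ itself. It has
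dimension $|B|-2$, and $x\cdot y=|x\cap y|\bmod 2$ is a nondegenerate
alternating form on it. A subspace is \emph{Lagrangian} if it equals its
orthogonal complement. The pairs of a partition $t$ of $B$ into pairs span a
Lagrangian $\spn t$. Two such partitions form a union of alternating cycles, a
common pair counting as one cycle. As $\spn t\cap\spn{t'}$ consists of the
unions of these cycles,
\begin{equation}
\dim(\spn t\cap\spn{t'})=(\text{number of cycles formed by }t\text{ and }t')-1.
\label{cycles}
\end{equation}
In particular, $\spn t$ determines $t$.

Let $Q_v=Q(H_v)$, and let $Q$ be the orthogonal direct sum of the $Q_v$; it has
dimension $2(m-n)$. For $X\subseteq V(F)$ put $H_X=\bigcup_{v\in X}H_v$ and
$Q_X=\bigoplus_{v\in X}Q_v$. Let $Z(F)$ be the space of even subgraphs of $F$,
each regarded as a set of half-edges, and let $L=L(F)$ be its image in $Q$. (For
4-regular graphs this is Bouchet's graphic isotropic system \cite{Bi}.) The
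kernel of $Z(F)\to Q$ consists of the unions of components, so $\dim L=m-n$. Two
even subgraphs intersect in a set of edges, hence in an even number of
half-edges. Consequently $L$ is Lagrangian.

\begin{definition}
Let $W=Q/L$, and for $t\in\T(F)$ let $U_t$ be the image of $\spn t$ in $W$. The
\emph{transition polymatroid} $M_\tau(F)$ is the polymatroid represented by the
subspaces $U_t$.
\end{definition}

The transitions at $v$ span the image $W_v$ of $Q_v$, so $M_\tau(F)$ has rank
$\dim W=m-n$. For a transversal $T=\tau(P)$ write $\nu(T)=|P|-c(F)$ and
$\spn T=\bigoplus_{t\in T}\spn t$.

\medskip
\begin{proof}[Proof of Theorem \ref{poly}]
An even subgraph has its image in $\spn T$ if and only if it is a union of pairs
of $T$, that is, a union of circuits of $P$. Hence
\begin{equation}
\dim(L\cap\spn T)=\nu(T). \label{nullity}
\end{equation}
As $\dim\spn T=m-n$, the rank formula follows.

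If $z_1,\dots,z_{m-n}$ is a basis of $L$ then $x\mapsto(z_i\cdot x)_i$ gives
coordinates on $W$, because $L^\perp=L$. Suppose $F$ is 4-regular, and for each
vertex $v$ take one of the two $v$-to-$v$ trails of a fixed Euler system. The
products of these $n$ even subgraphs with the transitions form the matrix
$(I\mid A\mid I+A)$, where $A$ is the interlacement matrix. So they give a basis
of $L$, and our definition agrees with that of \cite{T}.

For the last assertion we use fundamental cycles; compare the use of cycle bases
in \cite{BT2}. Choose a maximal forest of $F$ and set aside one non-forest edge
in each component. Orient the fundamental cycles of the other $m-n$ non-forest
edges. No nonzero sum of them is a union of components, so they give a basis of
$L$. For such a cycle $z$ and a pair $p\subseteq H_v$, let the $(z,p)$ entry be
the number of times $z$ leaves $v$ through $p$ minus the number of times it
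enters $v$ through $p$. Modulo 2, this is $z\cdot p$. Given $P$, move each pair
$p\subseteq H_v$ of $P$ to a new vertex, and add a new edge from $v$ to this
vertex. The new edges extend our forest to a maximal forest of the new graph,
and the $(z,p)$ entry is the signed incidence of a fundamental cycle with the
new edge of $p$. Thus the columns of $P$ form a submatrix of a fundamental cycle
matrix, and such matrices are totally unimodular.
\end{proof}

The next lemma uses a bipartite version of the touch-graph of a circuit
partition \cite{Bi}.

\begin{lemma}
\label{touch}If $A$ is a nonempty set of transitions of positive rank, located
at distinct vertices, then $\sum_{t\in A}(r(t)-1)\leq2r(A)-2$.
\end{lemma}

\begin{proof}
Extend $A$ to a transversal $\tau(P)$. Let $\Gamma$ have a node for each vertex
of $F$ and each circuit of $P$, and for each pair of $P$ an edge joining its
vertex to its circuit. A set of these pairs sums to zero in $W$ if and only if
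its union is the sum of some $H_X$ and some circuits of $P$, that is, if and
only if it is an edge cut of $\Gamma$. So the pairs represent the cographic
matroid of $\Gamma$. Contract the edges that do not belong to transitions in
$A$, and then delete bridges and isolated nodes. The resulting graph has cycle
rank $r(A)$ and minimum degree at least two, so its nodes have
$\sum(\deg-2)\leq2r(A)-2$ with no negative term. The elements of $A$ give
distinct nodes. The edges at the node of $t$ span $U_t$ and sum to zero, so
there are at least $r(t)+1$ of them.
\end{proof}

Loops and cut vertices require some notation. Let $F^v$ be obtained from $F$ by
replacing $v$ with a separate leaf for each element of $H_v$. The components of
$F^v$ partition $H_v$ into sets of even size, the \emph{branches} at $v$. Every
even subgraph meets each branch evenly. The even subgraphs with zero image in
every $Q_u$, $u\neq v$, are the unions of components of $F^v$. Hence
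$K_v=L\cap Q_v$ is spanned by the branches. Call $t\in\T_v$ \emph{pure} if each
of its pairs lies in a branch, or equivalently if $K_v\subseteq\spn t$. Let
$\rho_v$ be $d_v$ minus the number of branches. Then $\dim K_v=d_v-1-\rho_v$, so
\begin{equation}
\dim W_v=d_v-1+\rho_v,\qquad r(t)=d_v-1-\dim(\spn t\cap K_v)\geq\rho_v ,
\label{local}
\end{equation}
and $r(t)=\rho_v$ if and only if $t$ is pure.

\section{Ghier's theorem for Eulerian graphs}

In this section $F$ and $F'$ are Eulerian graphs with the same vertices and the
same sets $H_v$, so that $L(F)$ and $L(F')$ lie in the same space $Q$.

\begin{theorem}
\label{lagr}$L(F)=L(F')$ if and only if $F'$ is obtained from $F$ by connected
sums, separations and balanced mutations.
\end{theorem}

One direction is easy. Let $z\in Z(F)$; it contains an even number of edges of
every cut. If $F'$ is a separation of $F$ then $z\in Z(F')$. If $F'$ is a
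balanced mutation at $X$, then $z\in Z(F')$ when $z$ contains both or neither of
$a_1,a_2$, and $z+H_X\in Z(F')$ otherwise. In each case $L(F)\subseteq L(F')$,
and the dimensions are equal.

The converse requires four lemmas. All edge cuts of an Eulerian graph are even.
Call $F$ \emph{reduced} if it has no two-edge cut, so that each component is
4-edge-connected. (Graphs with one vertex count as 4-edge-connected.) Repeated
separations make any Eulerian graph reduced.

\begin{lemma}
\label{split}If $F$ is reduced, then $L=(L\cap Q_X)\oplus(L\cap Q_{V(F)-X})$ if
and only if $X$ is a union of components.
\end{lemma}

\begin{proof}
Sufficiency is clear. If $u\in X$ and $w\notin X$ lie in one component, take
edge-disjoint $u$--$w$ paths $J_0,J_1,J_2$. The even subgraphs $J_0+J_1$ and
$J_0+J_2$ intersect in $J_0$, so their components in $Q_v$ have product 1
exactly when $v\in\{u,w\}$. The $Q_X$ component of the first is therefore not
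orthogonal to the second, and so it is not in $L$.
\end{proof}

Suppose now that $F$ and $F'$ are 4-edge-connected and $L(F)=L(F')$. For each
$z\in Z(F)$ there is a set $S$ of vertices with $z+H_S\in Z(F')$, and $S$ is
unique up to complementation. Given vertices $u\neq w$, we may therefore define
a linear function $\sigma$ on $Z(F)$ by
\[
\sigma(z)=|S\cap\{u,w\}|\bmod2 .
\]
Note that $\sigma(E(F))=0$. For an edge $g$ of $F$, let $x_g$ be the linear
function on $Z(F)$ that records the presence of $g$. The next lemma is the key
step: $\sigma$ is concentrated on four-edge cuts.

\begin{lemma}
\label{key}Let $D$ be the union of the four-edge cuts of $F$ that separate $u$
from $w$. Then $\sigma=\sum_{g\in D_0}x_g$ for some $D_0\subseteq D$ of even
size.
\end{lemma}

\begin{proof}
Call a set of edges of $F$ a \emph{join} if its vertices of odd degree are $u$
and $w$. We claim that for pairwise disjoint joins $J_0,\dots,J_3$,
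\begin{equation}
\sigma(J_0+J_1+J_2+J_3)=0. \label{four}
\end{equation}
For $i=1,2,3$ let $z_i=J_0+J_i$, and choose $S_i$ with $z_i+H_{S_i}\in Z(F')$.
These three even subgraphs of $F'$ have an even number of half-edges in common.
In terms of indicator functions,
\[
\sum_v\sum_{h\in H_v}\prod_{i=1}^3\bigl(z_i(h)+S_i(v)\bigr)=0\quad\text{in }GF(2).
\]
Expand the product. The term $z_1z_2z_3$ counts the half-edges of $J_0$, so it
contributes 0. The terms $S_iS_jz_k$ and $S_1S_2S_3$ contribute 0, because $z_k$
and $F$ have even degrees. As $z_j\cap z_k=J_0$, the term $S_iz_jz_k$
contributes the sum of the $J_0$-degrees of the vertices in $S_i$, which is
$\sigma(z_i)$. Hence $\sigma(z_1+z_2+z_3)=0$, and this is (\ref{four}).

Direct four edge-disjoint paths from $u$ to $w$, and give the remaining even
subgraph a balanced orientation. The result is a flow of value 4 that uses every
edge. If $C$ is a directed cycle then $E(F)-C$ is still a flow of value 4. It
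therefore consists of four edge-disjoint $u$--$w$ paths and an even subgraph,
and adding this subgraph to one path gives four disjoint joins. By (\ref{four})
we have $\sigma(E(F)-C)=0$, so $\sigma(C)=0$.

An edge on no directed cycle lies in a cut whose edges all cross in the same
direction. The size of this cut is the net flow across it, so the cut separates
$u$ from $w$ and has four edges. An even subgraph that avoids $D$ is thus
contained in the union of the strong components. The cycle space of a strongly
connected digraph is spanned by directed cycles, so $\sigma$ vanishes on such a
subgraph. It follows that $\sigma$ is a sum of functions $x_g$ with $g\in D$.
The number of summands is even because $\sigma(E(F))=0$.
\end{proof}

\begin{lemma}
\label{edge}A 4-edge-connected graph with $n\geq2$ has adjacent vertices
$u\neq w$ such that either
\begin{enumerate}
\item[(a)] every four-edge cut separating $u$ from $w$ is $\delta(u)$ or
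$\delta(w)$, or
\item[(b)] $|\delta(u)|=|\delta(w)|=|\delta(\{u,w\})|=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $X$ \emph{tight} if $|\delta(X)|=4$ and $2\leq|X|\leq n-2$. If no set is
tight, any two adjacent vertices satisfy (a). Otherwise let $X$ be a minimal
tight set. It induces a connected subgraph, so it contains adjacent vertices
$u,w$. If (a) fails, some tight $Y$ contains $u$ but not $w$. By minimality $X$
contains neither $Y$ nor its complement. Submodularity of $|\delta|$, applied to
$X$ with $Y$ and with its complement, gives
$|\delta(X\cap Y)|=|\delta(X-Y)|=4$. By minimality again $X\cap Y=\{u\}$ and
$X-Y=\{w\}$, so (b) holds.
\end{proof}

\begin{lemma}
\label{common}If $F$ and $F'$ are 4-edge-connected, $n\geq2$ and $L(F)=L(F')$,
then balanced mutations transform them into graphs with a common non-loop edge.
\end{lemma}

\begin{proof}
Choose $u,w$ in $F$ as in Lemma \ref{edge}, joined by an edge $e$. If
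$|\delta(u)|=4$, then a mutation at $u$ can replace the half of $e$ at $u$ with
any other non-loop half-edge at $u$. The same is true at $w$.

Suppose (a) holds. If $|\delta(u)|=4$ then the four functions $x_g$,
$g\in\delta(u)$, sum to zero, so $\{x_e+x_g\mid g\in\delta(u)\}$ is a subspace;
similarly for $w$. By Lemma \ref{key}, $\sigma=\sum_{g\in D_0}(x_e+x_g)$. Hence
$\sigma=x_g+x_{g'}$ for some $g\in\delta(u)$ and $g'\in\delta(w)$, where $g=e$
unless $|\delta(u)|=4$, and $g'=e$ unless $|\delta(w)|=4$. Let $h$ be the half
of $g$ at $u$, and $k$ the half of $g'$ at $w$. Every $z'\in Z(F')$ has the form
$z+H_S$ with $z\in Z(F)$, so
\[
z'(h)+z'(k)=x_g(z)+x_{g'}(z)+\sigma(z)=0 .
\]
As $F'$ has no two-edge cut, $\{h,k\}$ is an edge of $F'$. At most two
mutations, at $u$ and $w$, make it an edge of $F$ too.

Suppose (b) holds. In a 4-edge-connected graph a pair is a loop if and only if
it is orthogonal to $L$. So $F$ and $F'$ have the same loops, and
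$|\delta(u)|=|\delta(w)|=4$ in both. It suffices to make $u$ and $w$ adjacent in
$F'$, for we can then mutate $F$ at $u$ and $w$ as before. Suppose they are not
adjacent already. In $F$ they are joined by two edges, and the four halves of
these edges form a set that meets every $z+H_S$ evenly. In $F'$ these half-edges
lie in four distinct edges. Those four edges are orthogonal to the cycle space
of $F'$, so they form a cut $\delta(Y)$ with two edges at $u$ and two at $w$. If
$u$ and $w$ are on the same side, move $w$ to the other side. This replaces the
two cut edges at $w$ with the other two edges of $\delta(w)$. We now have a
four-edge cut that separates $u$ from $w$ and contains an edge at each. A
balanced mutation that pairs these two edges makes $u$ and $w$ adjacent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lagr}]
Suppose $L(F)=L(F')$, and use induction on $n$. If $n=1$ then $L(F)=\spn t$,
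where $t$ is the set of loops, so $F=F'$. Let $n\geq2$. The operations are
reversible and preserve $L$, so we may assume both graphs are reduced. By Lemma
\ref{split} their components have the same vertex sets. If there are several
components we apply induction to each. Otherwise, by Lemma \ref{common} we may
assume the graphs share an edge $e$ joining distinct vertices $u$ and $w$.

If $z\in Z(F)$ and $z+H_S\in Z(F')$, then each of these sets contains both
halves of $e$ or neither. So $S$ contains both of $u,w$ or neither. Every even
subgraph of $F/e$ comes from some $z\in Z(F)$, and it follows that
$L(F/e)\subseteq L(F'/e)$; the dimensions are equal. By induction a sequence of
operations transforms $F/e$ into $F'/e$. Restore $e$ in every graph of this
sequence. An edge cut remains an edge cut when $e$ is restored, so we obtain a
sequence of operations from $F$ to $F'$.
\end{proof}

\section{Euler systems}

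Suppose $d_v$ of the half-edges at each vertex $v$ are marked as initial. The
marking need not come from an orientation. A pair is \emph{directed} if it
contains exactly one initial half-edge, and a set of pairs or a transversal is
directed if all its pairs are. A \emph{switch} replaces two pairs of a
transversal, at the same vertex, with two other pairs on the same four
half-edges. It changes the number of circuits by at most one, and if the two
pairs lie on different circuits then it unites them. Two directed pairs at a
vertex can always be switched to directed pairs.

\begin{lemma}
\label{min}Let $\mu$ be a set of disjoint pairs, with span
$\spn\mu\subseteq Q$. Then $\dim(L\cap\spn\mu)$ is the least value of $\nu(T)$
among transversals $T$ that use all the pairs of $\mu$. If $\mu$ is directed,
this value is attained by a directed $T$.
\end{lemma}

\begin{proof}
By (\ref{nullity}), $\nu(T)\geq\dim(L\cap\spn\mu)$ for every such $T$. Start
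with any such $T$, and switch pairs outside $\mu$ as long as this unites
circuits. If $\mu$ is directed, do so within the directed transversals. At the
end, the pairs outside $\mu$ at each vertex lie on one circuit. A union of
circuits then contains all or none of them, so its image lies in $\spn\mu$. Thus
$L\cap\spn T=L\cap\spn\mu$.
\end{proof}

\begin{proposition}
\label{euler}Let $F$ and $F'$ be Eulerian graphs with the same sets $H_v$,
marked according to a balanced orientation of $F$. If the same directed
transversals are Euler systems in $F$ and $F'$, then $L(F)=L(F')$.
\end{proposition}

\begin{proof}
If $T$ is not an Euler system, then two of its circuits meet at a vertex. So in
either graph, $\nu(T)$ for a directed $T$ is the least number of directed
switches that lead from $T$ to an Euler system. The two graphs therefore give
the same values of $\nu$ on directed transversals.

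Let $\mu$ be the set of pairs used by a directed cycle $z$ of $F$. By Lemma
\ref{min}, each subset of $\mu$ has the same rank in $Q/L(F)$ as in $Q/L(F')$.
The rank function of a family of binary vectors determines which subfamilies sum
to zero: they are the disjoint unions of minimal dependent subfamilies. As $\mu$
sums to zero in $Q/L(F)$, it does so in $Q/L(F')$. That is, the image of $z$
lies in $L(F')$. Directed cycles span $Z(F)$, so $L(F)\subseteq L(F')$, and the
dimensions are equal.
\end{proof}

\section{The transition polynomial}

At a vertex of degree four, every permutation of the transitions is induced by a
permutation of the half-edges. This fails in higher degrees, so we must
reconstruct the half-edges from $q(F)$.

Let $G$ be a $GF(2)$-space of dimension $2\rho$ with a nondegenerate alternating
form. A \emph{frame} in $G$ is a family of vectors $y_{i\alpha}$,
$1\leq i\leq\rho$, $\alpha\in\{1,2,3\}$, such that
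$y_{i\alpha}\cdot y_{j\beta}=1$ exactly when $i=j$ and $\alpha\neq\beta$. Then
the $y_{i1},y_{i2}$ form a symplectic basis and $y_{i3}=y_{i1}+y_{i2}$, so any
two frames of the same size are related by an isometry. For each word
$\omega\in\{1,2,3\}^\rho$, the vectors $y_{i\omega_i}$ span a Lagrangian
$\Lambda_\omega$. These Lagrangians cover $G$, and
\begin{equation}
\dim(\Lambda_\omega\cap\Lambda_{\omega'})=|\{i\mid\omega_i=\omega'_i\}| .
\label{agree}
\end{equation}
Part 2 of the next lemma is the familiar fact that an isotropic system is
determined by its rank function; compare \cite{Bi,Bm}.

\begin{lemma}
\label{frame}1. Every family of Lagrangians $\Lambda_\omega$ of $G$ that
satisfies (\ref{agree}) comes from a frame.

2. Given a frame, a Lagrangian $\Lambda$ of $G$ is determined by the numbers
$\dim(\Lambda\cap\Lambda_\omega)$.
\end{lemma}

\begin{proof}
1. We claim that
$\Lambda_\omega\cap\Lambda_{\omega'}\subseteq\Lambda_{\omega''}$ in two
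situations. First, suppose $\omega''$ agrees in each position with $\omega$ or
$\omega'$. By (\ref{agree}), the subspaces $\Lambda_\omega\cap\Lambda_{\omega''}$
and $\Lambda_{\omega'}\cap\Lambda_{\omega''}$ of $\Lambda_{\omega''}$ meet in
dimension at least $\dim(\Lambda_\omega\cap\Lambda_{\omega'})$, as required.
Second, suppose the three words are distinct and differ in just one position. If
the claim fails, then $\Lambda_\omega\cap\Lambda_{\omega'}$ and
$\Lambda_\omega\cap\Lambda_{\omega''}$ are distinct hyperplanes of
$\Lambda_\omega$, so they span it. Both are orthogonal to
$\Lambda_{\omega'}\cap\Lambda_{\omega''}$, which therefore lies in
$\Lambda_\omega$. But then the three pairwise intersections coincide, a
contradiction.

It follows that for each vector $y$, the set
$\{\omega\mid y\in\Lambda_\omega\}$ is empty or is a Cartesian product with
factors of size one or three. If $y\neq0$ it is not the set of all words, by
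(\ref{agree}). Given $i$ and $\alpha$, choose two words that have $\alpha$ in
position $i$ and agree nowhere else. Let $y_{i\alpha}$ be the nonzero vector
common to their Lagrangians. Then $y_{i\alpha}\in\Lambda_\omega$ if and only if
$\omega_i=\alpha$. The vectors $y_{i\omega_i}$ form a basis of $\Lambda_\omega$,
because changing the $i$th letter of $\omega$ gives a subspace that contains all
of them but the $i$th. If $i\neq j$ then $y_{i\alpha}$ and $y_{j\beta}$ lie in a
common Lagrangian, so they are orthogonal. If $\omega_i=\beta\neq\alpha$ then
$y_{i\alpha}\notin\Lambda_\omega^\perp$, so $y_{i\alpha}\cdot y_{i\beta}=1$.

2. Allow words to have blank positions, which contribute no generator to
$\Lambda_\omega$. Suppose position $i$ is blank. The vectors of
$\Lambda\cap(\Lambda_\omega\oplus\spn{y_{i1},y_{i2}})$ are mutually orthogonal,
so their components in $\spn{y_{i1},y_{i2}}$ take at most one nonzero value.
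Hence $\dim(\Lambda\cap\Lambda_\omega)$ is the least of the three values
obtained by filling the blank. The given numbers thus determine the ranks in
$G/\Lambda$ of all subfamilies of $(y_{i\omega_i})$, for each word $\omega$
without blanks. As in Proposition \ref{euler}, these ranks determine
$\Lambda\cap\Lambda_\omega$. These intersections cover $\Lambda$.
\end{proof}

For a vertex $v$ let
\[
G_v=K_v^\perp/K_v=\bigoplus_BQ(B),
\]
where the orthogonal complement is taken in $Q_v$ and $B$ runs over the branches
at $v$. Then $\dim G_v=2\rho_v$, and each pure $t\in\T_v$ is determined by the
Lagrangian $[t]=\spn t/K_v$ of $G_v$. If $a$ is a choice of transitions at all
vertices other than $v$, then the resulting $v$-to-$v$ trails define a pure
transition $o(a)$ at $v$.

\begin{lemma}
\label{outside}There are choices $a_\omega$, $\omega\in\{1,2,3\}^{\rho_v}$, such
that the Lagrangians $[o(a_\omega)]$ come from a frame in $G_v$.
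\end{lemma}

\begin{proof}
We may ignore components of $F$ that do not contain $v$. In $F^v$, suppress the
vertices of degree two, and replace each vertex of degree $2d>4$ with a path of
$d-1$ vertices of degree four. Transitions along such a path induce a transition
at the original vertex. While the graph contains a cycle, choose a vertex on it
and a transition that does not pair the cycle's two half-edges there. Remove the
vertex and join its half-edges according to this transition. This disconnects no
component. We end with a tree for each branch $B$, which has leaf set $B$ and
$|B|/2-1$ vertices of degree four. Number these vertices $1,\dots,\rho_v$, and
number the transitions at each of them $1,2,3$. A word $\omega$, together with
the transitions already chosen, gives a choice $a_\omega$.

Let $y_{i\alpha}$ be the set of leaves reached from vertex $i$ through the two
half-edges of one pair of its transition $\alpha$. Each half-edge leads to an
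odd number of leaves, so $y_{i\alpha}$ is a well-defined element of some $Q(B)$,
and $y_{i\alpha}\cdot y_{i\beta}=1$ for $\alpha\neq\beta$. If $\omega_i=\alpha$
then $y_{i\alpha}$ is a union of pairs of $o(a_\omega)$. In particular,
$y_{i\alpha}\cdot y_{j\beta}=0$ for $i\neq j$. So we have a frame, and its
Lagrangians are the $[o(a_\omega)]$.
\end{proof}

\begin{proposition}
\label{count}If a renaming of the $\xi_t$ turns $q(F)$ into $q(F')$, then some
half-edge correspondence maps $L(F)$ onto $L(F')$.
\end{proposition}

\begin{proof}
The renaming is a bijection $f:\T(F)\to\T(F')$ that maps transversals onto
transversals and preserves $\nu$. Distinct transitions are at the same vertex if
and only if no transversal contains both. So $f$ maps each $\T_v$ onto some
$\T_{v'}$, and $d_v=d_{v'}$. By Lemma \ref{min}, $f$ preserves the rank of each
transition. By (\ref{local}), $\rho_v=\rho_{v'}$ and $f$ matches the pure
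transitions at $v$ with those at $v'$.

Fix $v$. For a fixed choice $a$ at the other vertices, (\ref{cycles}) shows that
\[
\nu(a\cup\{t\})=\text{constant}+\dim(\spn t\cap\spn{o(a)}).
\]
The maximum is attained only at $t=o(a)$. Hence $f(o(a))=o(f(a))$, and comparing
with the maximum shows that
\[
\dim([t]\cap[o(a)])=\dim([f(t)]\cap[f(o(a))])
\]
for every pure $t$. Take the $a_\omega$ of Lemma \ref{outside}. The Lagrangians
$[f(o(a_\omega))]$ satisfy (\ref{agree}), so part 1 of Lemma \ref{frame} gives
an isometry $g:G_v\to G_{v'}$ with $g[o(a_\omega)]=[f(o(a_\omega))]$ for all
$\omega$. By part 2,
\[
g[t]=[f(t)]\quad\text{for every pure }t\in\T_v .
\]

We show that $g$ is induced by a bijection $H_v\to H_{v'}$ that respects
branches. Let $0\neq x\in G_v$. If $x$ lies in a single summand $Q(B)$, then the
spaces $[t]$ containing $x$ span $x^\perp$. Otherwise they do not, because they
are orthogonal to each component of $x$ separately. So $g$ maps the union of the
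summands of $G_v$ onto the corresponding union in $G_{v'}$. Two nonzero vectors
of this union lie in the same summand if and only if their sum is in the union.
Hence $g$ maps each nonzero $Q(B)$ onto some $Q(B')$, and it matches the
Lagrangians of the pairings of $B$ with those of $B'$.

If $|B|=4$, every isomorphism $Q(B)\to Q(B')$ is induced by a bijection
$B\to B'$. Suppose $|B|=2j\geq6$. A subset of size $2i$, $0<i<j$, is a union of
pairs in exactly $(2i-1)!!\,(2j-2i-1)!!$ pairings of $B$. This number is largest
exactly when $i=1$ or $i=j-1$. So $g$ maps two-element subsets of $B$ to
two-element subsets of $B'$, and as an isometry it preserves their
intersections. The maximal intersecting families of more than three two-element
subsets are the stars, so this map is induced by a bijection $B\to B'$. Finally,
the remaining branches have size two, and $v$ and $v'$ have equally many. Match
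them arbitrarily.

Use these bijections to identify the half-edges of $F$ and $F'$. Now the graphs
have the same branches, and $f$ fixes every pure transition. Let $F_0$ and
$F'_0$ be obtained by splitting each vertex into one vertex for each of its
branches. Their transversals are the transversals of $F$ made of pure
transitions, and their Euler systems are the ones with the fewest circuits. As
$f$ preserves $\nu$, they have the same Euler systems. Proposition \ref{euler}
gives $L(F_0)=L(F'_0)$. The sets of half-edges that represent elements of
$L(F_0)$ are spanned by $Z(F_0)=Z(F)$ and the branches. As $K_v\subseteq L(F)$,
these are exactly the sets that represent elements of $L(F)$. The same holds for
$F'$, so $L(F)=L(F')$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Following \cite{Tloc}, call an isomorphism $M_\tau(F)\to M_\tau(F')$
\emph{compatible} if it maps each $\T_v$ onto some $\T_{v'}$. It remains to
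prove the following.

\begin{proposition}
\label{compatible}If $M_\tau(F)\cong M_\tau(F')$ then there is a compatible
isomorphism between them.
\end{proposition}

For 4-regular graphs this is a case of a theorem of Traldi
\cite[Section 5]{Tloc}, and Subsection 6.3 parallels his analysis.

We will use the fact that every vertex $v$ has three transitions $t_1,t_2,t_3$,
any two of which form a single cycle. Indeed, for $d_v=1$ take the unique
transition three times, and to increase $d_v$ replace a point of the resulting
3-edge-colored cubic graph with a triangle. By (\ref{cycles}), any two of
$U_{t_1},U_{t_2},U_{t_3}$ span $W_v$.

\subsection{Components}

Separations change neither $M_\tau(F)$ nor the sets $\T_v$, so we may assume $F$
and $F'$ are reduced. The polymatroid of a graph is the direct sum of the
polymatroids of its components. The polymatroid of one reduced component is not
a direct sum of two parts of positive rank. For if it were, each $W_v$ would lie
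in the span of a part containing two of $t_1,t_2,t_3$. We would get
$W=\sum_{v\in X}W_v\oplus\sum_{v\notin X}W_v$ for a nonempty proper subset $X$
of the component, contrary to Lemma \ref{split}. Consequently an isomorphism
matches the components of positive rank of $F$ and $F'$, along with their
transitions of positive rank.

Call a component with one vertex a \emph{bouquet}. In a reduced graph a branch
of size two is a loop, so every vertex outside a bouquet has $\rho_v\geq1$. Thus
each bouquet has one transition of rank 0, and no other component has any. A
component is a bouquet if and only if one of its transitions has rank equal to
the component's rank $\sum(d_v-1)$. So the bouquets of positive rank are matched
with bouquets of the same size. Counting transitions of rank 0 now shows that
$F$ and $F'$ have equally many bouquets with one loop.

We may therefore assume that $F$ and $F'$ are 4-edge-connected, each with at
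least two vertices. By (\ref{local}), $\dim W_v=2$ if $d_v=2$, and
$\dim W_v\geq3$ otherwise. Given an isomorphism $f$, call $v$ and $v'$
\emph{settled} if $f(\T_v)=\T_{v'}$. Choose $f$ with as many settled vertices as
possible. Note that interchanging two transitions $t,t'$ with $U_t=U_{t'}$ is an
automorphism.

\subsection{Vertices of degree at least six}

\begin{lemma}
\label{closure}If $t\in\T_u$, $u\neq v$ and $U_t\subseteq W_v$, then
$U_t\subseteq U_s$ for some pure $s\in\T_v$.
\end{lemma}

\begin{proof}
In $F^v$, split $u$ into vertices of degree two according to $t$, and let $C_p$
be the component that contains the pair $p\in t$. By hypothesis some even
subgraph $z$ has its image in $p+Q_v$. Complementing $z$ if necessary, we have
$z\cap H_u=p$. Then $z$ is a union of components of the split graph, so
$C_p\cap H_u=p$. Now $C_p$ is an even subgraph of $F$, so $p$ and $C_p\cap H_v$
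have the same image in $W$. The sets $C_p\cap H_v$ are disjoint and even, and
each lies in a branch. Choose a pure $s$ in which each of them is a union of
pairs.
\end{proof}

Suppose some vertex of degree at least six is unsettled. Among the unsettled
vertices of both graphs choose $v$ with $\dim W_v$ largest; then $d=d_v\geq3$.
By symmetry we may assume $v\in V(F)$. Let $N$ be the sum of the spaces
$U_{f(t)}$, $t\in\T_v$. Then $\dim N=\dim W_v$, and any two of
$U_{f(t_1)},U_{f(t_2)},U_{f(t_3)}$ span $N$.

We claim that two of the $f(t_i)$ are at the same vertex. Suppose not, and let
$t,t'\in\T_v$ have their images at the same vertex $x$. Choose $i\neq j$ so that
neither $f(t_i)$ nor $f(t_j)$ is at $x$. For $y\in\spn{f(t)}$ and
$y'\in\spn{f(t')}$ there are $b,b'\in\spn{f(t_i)}\oplus\spn{f(t_j)}$ with
$y+b,\,y'+b'\in L(F')$. Then $y\cdot y'=(y+b)\cdot(y'+b')=0$. The Lagrangians
$\spn{f(t)}$ and $\spn{f(t')}$ of $Q_x$ are orthogonal, so $t=t'$. Thus all the
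elements of $f(\T_v)$ are at distinct vertices. At $v$ there are
$(2d-2)!!\geq8$ transitions that form a single cycle with a given pure
transition, and they have rank $d-1$ by (\ref{cycles}) and (\ref{local}). Lemma
\ref{touch}, applied to their images, gives
\[
8(d-2)\leq2\dim N-2\leq4d-6 .
\]
This is false for $d\geq3$, and the claim follows.

Let $v'$ be the vertex given by the claim. It is unsettled and
$N\subseteq W_{v'}$, so $N=W_{v'}$ by the choice of $v$. As $f$ preserves ranks,
it maps $\mathcal C_v=\{t\in\T(F)\mid U_t\subseteq W_v\}$ onto the corresponding
set $\mathcal C_{v'}$. By Lemma \ref{closure} the largest rank of an element of
$\mathcal C_v$ is $d_v-1$. So $d_v=d_{v'}$, and (\ref{local}) gives
$\rho_v=\rho_{v'}$. The same lemma shows that the elements of $\mathcal C_v$ of
rank greater than $\rho_v$ are exactly the transitions at $v$ that are not pure.
It also shows that each element of rank $\rho_v$ has the same subspace as a pure
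transition $s$ at $v$. This $s$ is unique, because $\spn s$ is the inverse image
of $U_s$ in $Q_v$. The same statements hold at $v'$.

Thus $f$ matches the transitions at $v$ and $v'$ that are not pure, and there is
a bijection $s\mapsto s'$ of the pure ones with $U_{f(s)}=U_{s'}$. Interchange
$f(s)$ and $s'$ for every $s$. This settles $v$ and affects no settled vertex,
contrary to the choice of $f$. Hence every unsettled vertex has degree four.

\subsection{Vertices of degree four}

Suppose there is an unsettled vertex. We identify the transitions at an
unsettled vertex $v$ with the three nonzero vectors of $Q_v$; their images in
$W$ are distinct. The sets $f^{-1}(\T_{v'})$ with $v'$ unsettled partition the
transitions at the unsettled vertices of $F$. Call them \emph{triples}. Each is
a minimal dependent set of vectors in $W$, so its sum lies in $L$. If a triple
had two elements at $v$, its third element would have the same image as the
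third transition at $v$, and an interchange would settle $v$. So each triple
involves three vertices, and each unsettled vertex is involved in three triples.

Distinct transitions at a vertex have product 1, and $L$ is Lagrangian. Hence
two triples have an even number of vertices in common. Consider a triple with
vertices $u,v,w$. Each of these vertices is in two more triples, and each of
those contains exactly two of $u,v,w$. It follows that each of $\{u,v\}$,
$\{u,w\}$, $\{v,w\}$ lies in exactly one more triple. These three triples
intersect pairwise, so they have the same third vertex. We have found four
vertices, which we number $1,\dots,4$, and four triples $T_1,\dots,T_4$, where
$T_j$ involves the three vertices other than $j$. Let $t_{ij}$ be the element of
$T_j$ at vertex $i$.

Let $\theta$ interchange $t_{ij}$ and $t_{ji}$ for all $i\neq j$, and fix all
other transitions. We claim that $\theta$ is an automorphism of $M_\tau(F)$. Let
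$Q_0=Q_1\oplus\dots\oplus Q_4$, and let $I\subseteq L\cap Q_0$ be spanned by the
sums of the four triples. The only relation among these sums is that they add to
zero, so $\dim I=3$. The space $Q_0/I$ has generators $t_{ij}$ and defining
relations $\sum_jt_{ij}=0$ and $\sum_it_{ij}=0$. So $\theta$ defines a linear
automorphism of $Q_0/I$, which we extend to $Q/I$ by the identity on the other
$Q_v$.

The product of $t_{ij}$ with the sum of $T_k$ is 1 exactly when
$k\notin\{i,j\}$. So the vectors $t_{ij}+t_{ji}$, which $\theta$ fixes, lie in
the orthogonal complement $I^\perp$ of $I$ in $Q_0$. They span the
two-dimensional space $I^\perp/I$, because
$(t_{12}+t_{21})\cdot(t_{13}+t_{31})=1$. Every element of $L$ has its $Q_0$
component in $I^\perp$, so $\theta$ fixes $L/I$ pointwise. It therefore induces
a linear automorphism of $W$, and this proves the claim.

Now $\theta$ maps $\T_j$ onto $T_j$, so $f\circ\theta$ settles four more
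vertices of $F$ than $f$ does. This contradiction proves Proposition
\ref{compatible}.

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
The operations of statement 1 preserve $L(F)$, which determines $M_\tau(F)$ and,
by (\ref{nullity}), all the numbers $\nu(T)$. So statement 1 implies statements
2, 3 and 4, and clearly $4\Rightarrow5$. Proposition \ref{euler} and Theorem
\ref{lagr} give $5\Rightarrow1$. A compatible isomorphism maps transversals onto
transversals and preserves $\nu(T)=r(\T(F))-r(T)$, so Proposition
\ref{compatible} gives $2\Rightarrow3$. Proposition \ref{count} and Theorem
\ref{lagr} give $3\Rightarrow1$.
\end{proof}

\section{Conclusion}

Whatever the degrees of its vertices, the circuit partitions of an Eulerian
graph lose information only at edge cuts of size at most four. We close with two
remarks on the form of Theorem \ref{main}.

The images of the single transitions in $W$ represent an ordinary binary
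matroid, but this matroid cannot replace $M_\tau(F)$ in statement 2. Consider a
vertex with three loops, and the graph obtained from four parallel edges by
inserting three vertices of degree two. In both, $W$ has dimension two, three
pairs represent zero, and four pairs represent each nonzero vector. The matroids
are isomorphic although the graphs have different degree sequences. We do not
know whether there is such an example without vertices of degree two.

Also, statement 3 allows an arbitrary bijection of transitions but uses all the
circuit counts, while statement 4 uses only Euler systems but requires a
half-edge correspondence. We have not determined whether an arbitrary bijection
of transitions that preserves Euler systems is enough.

\end{document}
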